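\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\du}{\partial_{\hat 0}}
\newcommand{\de}{\partial_{\hat 1}}
\begin{document}
\title{Traversable wormholes from isotropic dark energy for any reconstructed expansion history}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct exact traversable wormholes from dark energy with isotropic pressure and cosmological density. Take any flat expansion history, for instance a Gaussian-process reconstruction, and any redshift $z_*$ at which the dark energy equation of state satisfies $\omega\neq-1$. For every sufficiently small throat radius we obtain a smooth solution that coincides with the reconstructed universe outside two mouths. We prove that it is traversable if and only if $\omega(z_*)<-1$. This wormhole is transient, and a time-dependent no-go theorem shows that isotropic phantom matter cannot keep an attracting wormhole of positive mass and bounded size open forever. Finally, for every constant $\omega<-1$ we prove the existence of self-similar wormholes with $p=\omega\rho$ in all directions and $\rho>0$. These are repulsive and remain traversable throughout the life of the universe.
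\end{abstract}
\maketitle

\section{Introduction}
Distance and expansion-rate measurements now constrain the dark energy equation of state (EoS) $\omega(z)$ without a parameterization, for example through Gaussian processes (GP) \cite{Seikel}. Recent data have renewed interest in an epoch with $\omega<-1$ \cite{DESI}. Dark energy in such an epoch violates the null energy condition (NEC), as the matter at a traversable wormhole throat must \cite{MT,HV}. This suggested building wormholes from it \cite{SL,LPR}.

Wang and Meng \cite{WM} based this idea on a GP reconstruction. They inserted the value $\omega(0.5)=-1.075$ into two static solutions with $p_r=\omega\rho$, and suggested that the data might also support evolving wormholes that open and close. Their matter, however, shares only the ratio $p_r/\rho$ with the cosmic fluid. Its tangential pressure is positive, and its density at a $100$ m throat is about $10^{48}$ times the cosmic one. The anisotropy cannot be removed in a static, spherical, asymptotically flat setting, by a theorem of Bronnikov, Baleevskikh and Skvortsova \cite{BBS}. The de Sitter examples of those authors have no prescribed EoS and become anisotropic beyond their horizons.

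Evolving phantom wormholes have been built from anisotropic fluids \cite{Cataldo}, additional fields \cite{SZ,Alencar} and colliding null dust \cite{Koga}. The closest isotropic solutions are the numerical self-similar wormholes of Maeda, Harada and Carr with $\omega=-2/3$ \cite{MHC}, and the dust wormholes in a closed universe of Bronnikov, Kashargin and Sushkov \cite{BKS}. Both obey the NEC, so a converging radial light front cannot re-expand on the far side. The possibility of extending the self-similar analysis to $\omega<-1$ was noted in \cite{CHM}.

Can the reconstructed dark energy itself, isotropic and at its own density, make a wormhole traversable? We prove that it can, with no thin shells and no further exotic matter. We know of no earlier solution with these properties. Our first construction is a two-sided version of the Einstein--Straus cavity \cite{ES}. It uses the marginal character of the Einstein--Rosen bridge: ordinary dust closes the bridge further \cite{Hellaby}, whereas a little negative null energy opens it, as is known for quantum fields \cite{GJW}. Here that mechanism is controlled nonlinearly, for an arbitrary history, all the way from one cosmological exterior to the other.

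Section II specifies the input from the reconstruction, and Section III describes the fluid. Section IV contains the two wormhole families and the no-go theorem. Section V discusses their scope. Throughout, $8\pi G$ and the speed of light equal one.

\section{Reconstructed background}
A reconstruction of the normalized comoving distance $D(z)$ in a flat Friedmann--Robertson--Walker (FRW) universe gives $H=H_0/D'$. The scale factor $a(t)\propto(1+z)^{-1}$ follows from $dt=-dz/[(1+z)H]$. The dust density and the dark energy density, pressure and EoS are
\begin{equation}
\bar\rho_m=3H_0^2\Omega_{m0}(1+z)^3,\qquad \bar\rho_d=3H^2-\bar\rho_m,\qquad P=-2\dot H-3H^2,\qquad \omega=P/\bar\rho_d. \label{bg}
\end{equation}
By a \emph{history} we mean any smooth $a(t)>0$ on an open interval $I$, together with a dust density $\bar\rho_m\propto a^{-3}$, $\bar\rho_m>0$. The EoS may oscillate and cross $-1$. Nothing below depends on the data set or on the reconstruction method.

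Fix a redshift $z_*$ at which $\bar\rho_d>0$ and $\omega\ne-1$. We set $t=0$ and $a=1$ there, mark background values at that epoch by a star, and define
\begin{equation}
\lambda_*=(1+\omega_*)\rho_{d*}\neq0 .
\end{equation}
For orders of magnitude we use the values of \cite{WM}: $z_*=0.5$, $\omega_*=-1.075$, $\Omega_{m0}=0.27$ and $H_0=70$ km s$^{-1}$ Mpc$^{-1}$. They give $\rho_{m*}\approx1.6\times10^{-52}$ m$^{-2}$ and, with $\rho_{d*}$ near its present value, $|\lambda_*|\approx10^{-53}$ m$^{-2}$.

\section{Dark energy fluid}
The two static solutions of \cite{WM} have $p_t=-(1+\omega)\rho/2$ and $p_t=-(1+\omega)\rho/4$. At a throat of radius $r_0$ both have $|\rho+p_r|=(1+1/\omega)/r_0^2$, which is $7\times10^{-6}$ m$^{-2}$ for $r_0=100$ m. We require instead a perfect fluid,
\begin{equation}
T_{\mu\nu}=\lambda u_\mu u_\nu+p\,g_{\mu\nu},\qquad \lambda=\rho+p .
\end{equation}
A background does not determine how dark energy responds to inhomogeneity. We use two standard prescriptions.

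$\diamond$ \emph{Zero sound speed} \cite{LSV,Crem}. The Lagrangian is $P(\varphi)-\frac12\lambda_d[1+(\partial\varphi)^2]$, where $\lambda_d$ is a multiplier and $P$ is the function in Eq. (\ref{bg}). It describes a geodesic fluid with
\begin{equation}
u_\mu=-\partial_\mu\varphi,\qquad p=P(\varphi),\qquad \rho_d=\lambda_d-P,\qquad \nabla_\mu(\lambda_du^\mu)=\frac{dP}{d\varphi}. \label{zero}
\end{equation}
Together with dust it reproduces the given history, with $\varphi=t$, including any crossings of $\omega=-1$.

$\diamond$ \emph{A barotropic fluid.} Here $p=\omega\rho$ at every point, with constant $\omega$.

\section{Wormhole models}
In comoving coordinates the spherically symmetric metric is
\begin{equation}
ds^2=-e^{2\Phi}dt^2+X^2dx^2+R^2d\Omega^2 .
\end{equation}
With the frame derivatives $\du=e^{-\Phi}\partial_t$ and $\de=X^{-1}\partial_x$, define
\begin{equation}
U=\du R,\quad W=\de R,\quad \kappa=\du\ln X,\quad \mathcal A=\de\Phi,\quad 2m=R(1+U^2-W^2).
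\end{equation}
The Einstein equations for a perfect fluid can be written as \cite{MS}
\begin{align}
\du W&=\mathcal AU\qquad(\text{equivalently } \de U=\kappa W), \label{E1}\\
\du U&=\mathcal AW-\frac{m}{R^2}-\frac{pR}{2}, \label{E2}\\
\de W&=\kappa U+\frac{m}{R^2}-\frac{\rho R}{2}, \label{E3}\\
\mathcal K&\equiv\du\kappa+\kappa^2-\de\mathcal A-\mathcal A^2=\frac{2m}{R^3}-\frac{\lambda}{2}. \label{E4}
\end{align}
Here $\mathcal K$ is the curvature of the $(t,x)$ plane. These equations imply $2\du m=-pR^2U$ and $2\de m=\rho R^2W$. The conservation laws are
\begin{equation}
\du\rho=-\lambda\,(\kappa+2U/R),\qquad \de p=-\lambda\mathcal A. \label{cons}
\end{equation}
By the Bianchi identity, Eq. (\ref{E4}) follows from Eqs. (\ref{E1})--(\ref{E3}) and (\ref{cons}) whenever $dR\neq0$ on a dense set, as holds in both constructions below.

\subsection{An Arbitrary Expansion History}
At $t=0$ we leave the Hubble flow and the dark energy density unchanged, and remove enough dust to compensate the mass of a bridge of radius $r_0$. Put
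\begin{equation}
\epsilon=|\lambda_*|r_0^2,\qquad r_1=r_0\ln(1/\epsilon).
\end{equation}
All limits refer to $r_0\to0$ with the history and $z_*$ fixed. Choose a smooth dust profile $0\le\chi(r)\le1$, with $\chi=0$ for $r\le r_1$ and $\chi=1$ for $r\ge r_2$, such that the shape function
\begin{equation}
b(r)=\rho_{m*}\int_r^{\infty}[1-\chi(\tilde r)]\,\tilde r^2d\tilde r
\end{equation}
satisfies $b(r_0)=r_0$. Since $\rho_{m*}r_1^3\ll r_0$, we can and do take $r_2=O(r_0^{1/3})$. Necessarily $r_2^3\ge3r_0/\rho_{m*}$, so $r_2\gg r_1$.

Define $r(x)$ on the real line by $r_{xx}=(b-rb')/(2r^2)$, $r(0)=r_0$, $r_x(0)=0$. This function is smooth and even, has a nondegenerate minimum at $x=0$, and obeys $r_x^2=1-b/r$. For $K\ge0$ let $S(t,K)$ be the maximal positive solution in $I$ of
\begin{equation}
2S\ddot S+\dot S^2+K=-P(t)S^2,\qquad S(0,K)=1,\qquad \dot S(0,K)=H_* . \label{shell}
\end{equation}
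Our metric is
\begin{equation}
ds^2=-dt^2+X^2dx^2+R^2d\Omega^2,\qquad R=rS(t,K(r)),\qquad X=\partial_rR,\qquad K(r)=\frac{b(r)}{r^3}. \label{metric}
\end{equation}
Each shell thus evolves as a separate universe, as in spherical collapse with zero sound speed \cite{Crem}.

\begin{theorem}\label{T1}
For every history and every $z_*$ as in Section II, the following hold for all sufficiently small $r_0$.

(a) The metric (\ref{metric}) is a smooth solution with dust and the dark energy (\ref{zero}), and has no shell crossings. Its pressure is $P(t)$ everywhere. At $t=0$ its dark energy density is $\rho_{d*}$ everywhere. The two exteriors $r\ge r_2$ coincide with the given FRW universe for all $t\in I$.

(b) If $\omega_*<-1$, null and timelike curves pass from either exterior to the other. A radial ray does so in cosmic time $(2+o(1))r_2$. It spends at most $(4+o(1))r_0\ln(1/\epsilon)$ between the two spheres $R=2r_0$.

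(c) If $\omega_*>-1$, no causal curve joins the exteriors.
\end{theorem}

We first need estimates that hold even as a shell approaches $R=0$. Let $J=R^2X/r^2$ be the volume of a fluid element relative to its volume at $t=0$.

\begin{lemma}\label{L}
(i) $S$ is non-increasing in $K$, and $X\ge S>0$. A shell can end inside $I$ only through $S\to0$, and no shell outlives one with larger $r$.

(ii) There is $t_1>0$, independent of $r_0$, such that $J\le66$ for $r\le r_1$, $|t|\le t_1$ and small $r_0$.

(iii) For each fixed $C$, the shells $r_1\le r\le r_2$ exist for $|t|\le Cr$ when $r_0$ is small, and $S,X\to1$ uniformly there.
\end{lemma}
\begin{proof}
Set $\zeta=(S/a)^{3/2}$, $s=\int_0^ta^{-3}dt$ and $\psi=-\partial_K\zeta$. Since $S(t,0)=a$, Eq. (\ref{shell}) gives
\begin{equation}
\zeta_{ss}=-\tfrac34Ka^4\zeta^{-1/3},\qquad \psi_{ss}=\tfrac34a^4\zeta^{-1/3}+Q\psi,\qquad Q=\tfrac14Ka^4\zeta^{-4/3}\ge0,
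\end{equation}
with $\zeta=1$ and $\zeta_s=\psi=\psi_s=0$ at $s=0$. Hence $\zeta$ is concave, $\zeta\le1$ and $\psi\ge0$. The solution continues unless $\zeta\to0$. Moreover
\begin{equation}
-rK_r=3K+\rho_{m*}(1-\chi)\ge0,\qquad X=S\Big(1+\frac{2|rK_r|\psi}{3\zeta}\Big),\qquad J=a^3\Big(\zeta^2+\frac23|rK_r|\zeta\psi\Big). \label{XJ}
\end{equation}
This proves (i).

Choose $t_1$ so that $\frac12\le a^4\le2$ and $|s(\ln a^4)_s|\le1$ for $|t|\le t_1$. The function $\hat\psi=-s\zeta_s$ has zero initial value and derivative, and
\begin{equation}
\hat\psi_{ss}=\tfrac34\,[2+s(\ln a^4)_s]\,Ka^4\zeta^{-1/3}+Q\hat\psi .
\end{equation}
Comparison gives $K\psi\le\hat\psi$. Concavity gives $1-\zeta\le\hat\psi$. It also gives $\zeta(s')\ge1-s'/s$ for $s'$ between $0$ and $s$, so one integration of the $\zeta$ equation yields $\hat\psi\le\frac94Ks^2$. Finally $0<\zeta\le1-\frac3{16}Ks^2$. Therefore
\begin{equation}
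1-\zeta\le\tfrac94Ks^2,\qquad \psi\le\tfrac94s^2,\qquad Ks^2<\tfrac{16}3, \label{est}
\end{equation}
where the case $K=0$ follows by continuity.

For $r\le r_1$ and small $r_0$ we have $\rho_{m*}\le K$. Then $|rK_r|\psi\le4K\psi\le48$, so $J\le33a^3\le66$, which is (ii). In the region of (iii) we have $t\to0$ and $Ks^2=O(r_0/r_1)\to0$, so (iii) follows from Eqs. (\ref{XJ}) and (\ref{est}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Field equations.} The metric is nondegenerate by Lemma \ref{L}(i). We have $\mathcal A=0$ and $W=r_x$, so Eq. (\ref{E1}) holds. Equation (\ref{E2}) with $p=P$ is Eq. (\ref{shell}). Equation (\ref{E3}) reads $\rho R^2X=2\partial_rm$ and defines $\rho$.

At $t=0$ we have $2m=H_*^2r^3+b$, and hence $\rho=\rho_{d*}+\chi\rho_{m*}$. Differentiating $2\dot m=-PR^2\dot R$ in $r$ gives $\partial_t(\rho J)=-P\dot J$. Thus Eq. (\ref{cons}) holds, and
\begin{equation}
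\lambda J=\chi\rho_{m*}+\Big(\lambda_*+\int_0^t\dot PJ\,dt\Big). \label{lam}
\end{equation}
The first term is conserved dust. The bracket is $\lambda_dJ$ and solves Eq. (\ref{zero}). For $r\ge r_2$ we have $K=0$, $S=X=a$ and $\chi=1$. This proves (a).

By Eq. (\ref{lam}) and Lemma \ref{L}(ii), there is $t_2\in(0,t_1]$, independent of $r_0$, such that
\begin{equation}
\lambda/\lambda_*\ge1/132\quad\text{in the core } \{r\le r_1,\ |t|\le t_2\}. \label{sign}
\end{equation}
In the core $R\le2r_1$, so $\delta\equiv\sup|P|R^2\to0$ there.

\emph{The central ray.} Measure lengths and times in units of $r_0$. Then $H_*$, $P$ and $\rho_{m*}$ tend to zero. By continuous dependence in Eq. (\ref{shell}), $R$, $X$, $\dot R$ and $\ddot R$ converge on $|t|,|x|\le r_0$ to their Schwarzschild values in Novikov coordinates. The throat $x=0$ therefore comes to rest at a sphere $\Sigma$, with $t_\Sigma=o(r_0)$ and $R_\Sigma=(1+o(1))r_0$. By Eq. (\ref{est}) the throat exists only for $|t|=O(r_0)$. Whenever it is at rest, $2R\ddot R=-1-PR^2<0$, so $\Sigma$ is unique.

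Follow the ray $dx/dt=1/X$ from $\Sigma$ to the future. Along it $0<W\le1$. Put
\begin{equation}
\Theta=U+W,\qquad G=R-2m=R(W^2-U^2)=R\,\Theta\,(2W-\Theta).
\end{equation}
Both vanish at $\Sigma$. By Eqs. (\ref{E1})--(\ref{E3}), along the ray
\begin{equation}
\frac{dR}{dt}=\Theta,\qquad \frac{d\Theta}{dt}=\kappa\Theta-\frac{\lambda R}{2},\qquad \frac{dG}{dt}=(1+PR^2)\Theta-\lambda R^2W. \label{ray}
\end{equation}
While the ray is in the core, the second equation shows that $\Theta$ has the sign of $-\lambda_*$. Both terms of $dG/dt$ then have that sign. During the first interval of duration $r_0/2$ the ray converges to a Schwarzschild horizon generator, so $r_0^{-3}\int R^2W\,dt$ has a positive limit. With Eq. (\ref{sign}) this gives
\begin{equation}
|G|\ge c_1\epsilon r_0\quad\text{at } t=t_\Sigma+r_0/2, \label{seed}
\end{equation}
where $c_1>0$ is independent of $r_0$.

\emph{The case $\omega_*<-1$.} In the core $\Theta>0$ and $G>0$. Hence $|U|<W\le1$, which gives $G\le R$ and $\Theta\ge G/(2R)$. Also $dG\ge(1-\delta)dR$, so $R\le R_\Sigma+G/(1-\delta)$. It follows that
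\begin{equation}
dt\le\frac{2R_\Sigma}{1-\delta}\,\frac{dG}{G}+\frac{2\,dG}{(1-\delta)^2}.
\end{equation}
Integrating from Eq. (\ref{seed}), we find that the time and radius on the ray obey
\begin{equation}
t\le(2+o(1))\,r_0\ln\frac{R}{\epsilon r_0}+O(R). \label{time}
\end{equation}
Since $R\le2r_1$, this is at most $Cr_1\ll t_2$ for a fixed $C$.

The ray cannot end in the core. If it approached the end of a shell $x_e$, Lemma \ref{L}(i) would give $R(t,x(t))\le R(t,x_e)\to0$, whereas $R$ increases along the ray. It therefore reaches $r=r_1$ by the time $Cr_1$.

Beyond $r_1$ we have $W\to1$, so Lemma \ref{L}(iii) gives $dr/dt=W/X=1+o(1)$ as long as $t\le(C+2)r$. This speed preserves the last inequality. The ray thus reaches $r_2$ at time $(1+o(1))r_2$.

The reflection $(t,x)\to(-t,-x)$ gives the same construction for the history $a(-t)$, which has the same $\lambda_*$. So the past half of the ray comes from the other exterior, with the same estimates. Equation (\ref{time}) at $R=2r_0$ gives the inner crossing time. The starting point of the ray is joined by a timelike curve to any point in the chronological future of its end point. The symmetry $x\to-x$ gives the opposite direction. This proves (b).

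\emph{The case $\omega_*>-1$.} Now $\Theta<0$ and $R\le R_\Sigma$ while the ray is in the core. From $|G|\le R_\Sigma|\Theta|(2+|\Theta|)$ we obtain
\begin{equation}
|\Theta|\ge\min\Big(1,\frac{|G|}{3R_\Sigma}\Big),\qquad \frac{d|G|}{dt}\ge(1-\delta)|\Theta| .
\end{equation}
By Eq. (\ref{seed}), $|G|$ reaches $3R_\Sigma$ within a time $O(r_0\ln(1/\epsilon))=O(r_1)$ if the ray survives that long. After that $dR/dt\le-1$. So the ray stays in the core for at most $O(r_1)$. It cannot leave through $r=r_1$, since $R=(1+o(1))r_1>R_\Sigma$ there by Lemma \ref{L}(iii).

The ray therefore terminates at the end $(t_e,x_e)$ of a shell with $r\le r_1$. By Lemma \ref{L}(i), all shells with $|x|\le x_e$ have ended by $t_e$. The causal future of $\Sigma$ lies between the ray and its mirror image, so it is confined to $|x|\le x_e$, $t<t_e$. By time reversal, the causal past of $\Sigma$ also misses both exteriors. A causal curve joining the exteriors would cross $x=0$, and every point of $x=0$ lies in the causal future or past of $\Sigma$. This proves (c).
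\end{proof}

For $\omega_*<-1$, Eq. (\ref{ray}) gives $\Theta=0$ and $d\Theta/dt>0$ at $\Sigma$. This is the null flaring-out condition of \cite{HV}. The mouths are far smaller than the Hubble radius. Because the exteriors are exactly FRW, both mouths can also be placed in one universe, arbitrarily far apart. The wormhole is then a shortcut, and the time function $t$ excludes closed causal curves.

We next quantify the exotic matter. On the slice $t=0$ we have $\lambda=\lambda_*+\chi\rho_{m*}$, so the NEC violation never exceeds $|\lambda_*|$, however small the throat. Suppose $\dot H_*<0$, i.e., $\rho_{m*}+\lambda_*>0$, as for the values in Section II. We may then choose $\chi$ so that $\lambda\ge0$ for $r\ge2r_1$, still with $r_2=O(r_0^{1/3})$. In the normalization of \cite{WM}, the volume integral quantifier \cite{VKD} of the violating region on one side of this slice obeys
\begin{equation}
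|I_V|=\int_{\lambda<0}|\lambda|\,r^2dr\le\frac83\,\epsilon\,r_0\ln^3(1/\epsilon). \label{IV}
\end{equation}

For orientation, insert $r_0=100$ m into these asymptotic formulas. Then $\epsilon\approx10^{-49}$, the dust-free core has $r_1\approx11$ km, and $r_2$ can be about $40$ pc. The bound on the inner crossing time is about $0.15$ ms. Equation (\ref{IV}) gives $|I_V|\lesssim4\times10^{-41}$ m, against $28$ m for the solution of \cite{WM} with the same throat and a junction at $500$ m. The latter value can be lowered by moving the junction shell towards the throat, whereas Eq. (\ref{IV}) involves no shell.

\subsection{An Obstruction to Permanent Wormholes}
The throat of Theorem \ref{T1} opens and closes again. We now show that attracting phantom wormholes face a general obstruction to permanence, whatever their EoS and time dependence. Consider two stations on smooth timelike worldlines $x_-(t)<x_+(t)$, $0\le t<\infty$, each of infinite proper length. A station that hovers outside an attracting mouth accelerates away from it.

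\begin{theorem}\label{T2}
Let the strip between the stations be a smooth perfect-fluid solution with $\rho+p\le0$, $m\ge m_0>0$ and $R\le R_1$. Suppose each station has proper acceleration at least $g_0>0$, directed away from the strip. Then a radial light signal reflected between the stations completes only finitely many trips.
\end{theorem}
\begin{proof}
By Eq. (\ref{E4}), $\mathcal K\ge\mathcal K_0\equiv2m_0/R_1^3>0$. Suppose there are infinitely many trips. Their durations are bounded below on compact parts of the strip, so the reflection times tend to infinity. Radial rays moving in the same direction do not cross, so every later signal is also reflected forever.

The return map $F$ on the proper time $\tau$ of the left station is then smooth, with $F'>0$ and $F(\tau)>\tau$. Choose a smooth $\vartheta$ with $\vartheta'>0$ and $\vartheta\circ F=\vartheta+2$, by defining it on one return interval, compatibly near the two ends, and iterating. Label each ray by the value of $\vartheta$ where it meets the left station. Write the labels of right-moving and left-moving rays as $\eta-\xi$ and $\eta+\xi$. For all large $\eta$ the radial metric becomes $e^{2\sigma}(-d\eta^2+d\xi^2)$, with the stations at $\xi=0$ and $\xi=1$.

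In these coordinates $\mathcal K=e^{-2\sigma}(\sigma_{\eta\eta}-\sigma_{\xi\xi})$, and the outward accelerations are $g_\pm=\pm e^{-\sigma}\sigma_\xi$. The mean $\bar\sigma(\eta)=\int_0^1\sigma\,d\xi$ therefore satisfies
\begin{equation}
\frac{d^2\bar\sigma}{d\eta^2}=\int_0^1\mathcal Ke^{2\sigma}d\xi+g_+\frac{d\tau_+}{d\eta}+g_-\frac{d\tau_-}{d\eta},
\end{equation}
where $\tau_\pm$ are the proper times of the stations. These diverge, so $d\bar\sigma/d\eta$ eventually becomes positive. Jensen's inequality gives $d^2\bar\sigma/d\eta^2\ge\mathcal K_0e^{2\bar\sigma}$. From then on $(d\bar\sigma/d\eta)^2-\mathcal K_0e^{2\bar\sigma}$ is non-decreasing, and so $\bar\sigma$ diverges at a finite $\eta$. This is a contradiction.
\end{proof}

The condition $m\ge m_0$ is automatic if $\rho\ge0$ and each comoving slice has a throat of radius at least $2m_0$ from which $R$ increases both ways. Indeed $2m\ge R$ where $W=0$, and $2\de m=\rho R^2W$. Theorem \ref{T2} is thus a time-dependent counterpart, for phantom matter, of the static theorem of \cite{BBS}.

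\subsection{A Constant Equation of State}
Dark energy is repulsive on the Hubble scale, so Theorem \ref{T2} leaves room for large permanent wormholes. We construct them from the barotropic fluid alone. For constant $\omega<-1$ put
\begin{equation}
k=-\omega,\qquad c=\frac{k}{k-1},\qquad n=\frac{2}{3(k-1)} .
\end{equation}
The flat FRW solution has $H=n/\tau$ and $\rho=3n^2/\tau^2$, where $\tau$ now denotes the time remaining before the big rip. Consider the self-similar form
\begin{equation}
ds^2=e^{-2T}\left[-N^2dT^2+(dl-B\,dT)^2+f^2d\Omega^2\right],\qquad \rho=e^{2T}\varrho,\qquad p=-k\rho . \label{ss}
\end{equation}
Here $N$, $B$, $f$ and $\varrho$ depend only on $l$, and the fluid moves orthogonally to the slices of constant $T$.

\begin{theorem}\label{T3}
Let $\omega<-1$ and
\begin{equation}
0<\beta<\frac{|1+\omega|}{\sqrt{(\omega-1)(1+3\omega)}} . \label{beta}
\end{equation}
Then there is a reflection-symmetric solution (\ref{ss}), smooth for all $(T,l)\in\mathbb R^2$ and with $\rho>0$, that has the following properties.

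(a) Every slice has a single throat, at $l=0$, where $f''>0$ and $U=-\beta$.

(b) As $|l|\to\infty$, the density, the expansion rates and the curvature tend to those of the flat FRW solution. The slices are asymptotically conical, with solid angle $4\pi W_\infty^2$ and $0<W_\infty<1$.

(c) There is $l_H>0$ such that the worldlines of constant $l$ with $|l|<l_H$ are timelike. Light sent from any one of them at any time reaches any other.
\end{theorem}
\begin{proof}
\emph{Reduction.} Let a prime denote $d/dl$. The frame is $\du=e^TN^{-1}(\partial_T+B\partial_l)$, $\de=e^T\partial_l$. Thus
\begin{equation}
W=f',\qquad U=\frac{BW-f}{N},\qquad \mathcal A=e^T\frac{N'}{N},\qquad \kappa=e^T\hat\kappa,\qquad \hat\kappa=\frac{B'-1}{N}.
\end{equation}
Define
\begin{equation}
\alpha=\frac{BW}{f},\qquad \mu=\frac{k-1}{2}\varrho N^2,\qquad q=\mu-2(c-\alpha),\qquad h=-\frac{kNq}{kN^2+B^2},\qquad \nu=\frac{hB^2}{N}.
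\end{equation}
We solve the regular system
\begin{equation}
f'=W,\qquad W'=hU,\qquad N'=hB,\qquad B'=1+Nh+\mu,\qquad \frac{\varrho'}{\varrho}=-\frac{hB}{cN}, \label{ode}
\end{equation}
with $f=1$, $W=B=0$, $N=1/\beta$ and $\varrho=(1+\beta^2)/k$ at $l=0$.

The second and third equations give Eq. (\ref{E1}), and hence $U'=\hat\kappa W$. The last is the Euler equation in (\ref{cons}). The definition of $h$ is equivalent to
\begin{equation}
N\hat\kappa=2(c-\alpha)-\nu/k, \label{energy}
\end{equation}
which is the energy equation in (\ref{cons}). We claim that
\begin{equation}
1+U^2-W^2=\varrho f\,[f-(k-1)NU]=(k-1)\varrho f^2(c-\alpha). \label{con}
\end{equation}
The second equality is algebraic, and the first holds at $l=0$. The left side has derivative $2UW(\hat\kappa-h)=(k-1)\varrho NUW$. The middle expression has derivative
\[
\varrho fW\,[\,2-\nu/c-(k-1)N\hat\kappa\,]-(k-1)\varrho NUW .
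\]
By Eq. (\ref{energy}) the bracket equals $2(k-1)NU/f$. The two derivatives agree, which proves Eq. (\ref{con}).

Substituting Eq. (\ref{con}) for $2m/R$ reduces Eq. (\ref{E3}) to $W'=U(\hat\kappa-\mu/N)$. It reduces Eq. (\ref{E2}) to $BU'=BW(h+\mu/N)$. Both hold because $\hat\kappa=h+\mu/N$. So all the field equations are satisfied.

\emph{Global existence.} By uniqueness $f$, $N$ and $\varrho$ are even, while $W$ and $B$ are odd. It suffices to treat $l>0$. Condition (\ref{beta}) says $\beta^{-2}>4c^2-1$, which is $q(0)>0$. Hence $f''(0)=-\beta h(0)>0$. Also $B'(0)=1+2c$, so $B$, $W$ and $\alpha$ are positive for small $l>0$.

Introduce $y=\int dl/B$, $V=N^2/B^2$ and $\alpha_F=(2c+1)/3=1+n$, noting that $1<\alpha_F<c$. Then $\nu=-kq/(1+kV)$, and Eqs. (\ref{ode}) and (\ref{energy}) give
\begin{align}
\alpha_y&=3\alpha(\alpha_F-\alpha)-\nu\,(1-\alpha/c), & (\ln\mu)_y&=(1+1/k)\,\nu, \label{dyn1}\\
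(\ln V)_y&=2\,[(1+1/k)\nu-1-2(c-\alpha)], & (\ln W)_y&=\nu\,(\alpha-1)/\alpha . \label{dyn2}
\end{align}
In addition $(\ln N)_y=\nu$ and $(\ln f)_y=\alpha$. Equation (\ref{con}) becomes
\begin{equation}
\frac{N^2}{f^2}(1-W^2)=2\mu(c-\alpha)-(\alpha-1)^2. \label{Z}
\end{equation}

Consider the maximal interval, starting at the throat, on which $q>0$ and $0<\alpha<c$. There $\nu<0$, the functions $\mu$ and $V$ decrease, and $B'>1$. Also $\alpha_y>0$ whenever $\alpha\le\alpha_F$. Thus, away from the throat, $\alpha$ stays away from zero and all the logarithmic derivatives are bounded. If the interval ended at a finite $y_1$, the solution would extend to $y_1$, with $q=0$ or $\alpha=c$ there. There are two cases.

$\diamond$ Suppose $\alpha(y_1)<\alpha_F$. Then $q=\nu=0$ at $y_1$, and Eq. (\ref{dyn1}) gives $q_y=6\alpha(\alpha_F-\alpha)>0$. This is impossible at a first zero of $q$.

$\diamond$ Suppose $\alpha(y_1)\ge\alpha_F$. Then $\alpha$ has crossed $1$ exactly once. At that crossing Eq. (\ref{Z}) gives $W<1$, and afterwards $W$ is positive and decreasing by Eq. (\ref{dyn2}). So at $y_1$,
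\begin{equation}
2\mu(c-\alpha)>(\alpha-1)^2\ge4(c-\alpha)^2 ,
\end{equation}
where the last step uses $\alpha\ge\alpha_F$. This forces both $\alpha<c$ and $q>0$, a contradiction.

The inequalities therefore persist as $y\to\infty$. Since $dl/dy=B$ is positive and increasing, $l\to\infty$. Also $W>0$ for all $l>0$. This proves global existence and (a).

\emph{Asymptotics.} We have $(\ln V)_y<-2$, so $V\to0$. Equation (\ref{dyn1}) gives $\liminf\alpha\ge\alpha_F>1$. As above, $W<1$ once $\alpha\ge1$, so Eq. (\ref{Z}) bounds the decreasing function $\mu$ away from zero. Hence $\int^\infty|\nu|\,dy<\infty$ and $\int^\infty q\,dy<\infty$.

Because $q_y$ is bounded, $q\to0$. Then $\alpha=c-(\mu-q)/2$ converges, and Eq. (\ref{dyn1}) forces its limit to be $\alpha_F$. Consequently $\mu\to n$. The integrability of $\nu$ gives $N\to N_\infty>0$ and $W\to W_\infty\in(0,1)$. With $\tau=N_\infty e^{-T}$ we obtain
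\begin{equation}
\frac UR\to\frac n\tau,\qquad \kappa\to\frac n\tau,\qquad \mathcal A\to0,\qquad \rho\to\frac{3n^2}{\tau^2},\qquad \frac{2m}{R^3}-\frac\rho3\to0 .
\end{equation}
The last quantity determines the Weyl tensor, so (b) follows.

\emph{Traversability.} The function $V$ decreases strictly from $\infty$ to $0$. Let $l_H$ be the point where $V=1$. For $|l|<l_H$ we have $|B|<N$, so $\partial_T$ is timelike. Radial light obeys $dl/dT=B\pm N$. It crosses any compact subinterval of $(-l_H,l_H)$, in either direction, in a finite $\Delta T$ that does not depend on the time of emission. This proves (c).
\end{proof}

Signals can thus make infinitely many round trips, from the infinite past until the big rip. The acceleration of a station at constant $l$ is the component of $\nabla\ln|\partial_T|$ normal to its worldline. It has the sign of $B+NN'-BB'=-\mu B$, so it points towards the throat. The mouths are repulsive, in contrast with those of Theorem \ref{T2}.

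Since $\varrho$ increases outwards, the asymptotic Hubble rate satisfies $3H^2>e^{2T}/k$. The throat radius $e^{-T}$ therefore exceeds $(3|\omega|)^{-1/2}H^{-1}$. For $\omega=-1.075$, condition (\ref{beta}) is $\beta\lesssim0.035$.

Finally consider a traveler with radial speed $v$ and Lorentz factor $\gamma$ relative to the fluid. By Eqs. (\ref{E1})--(\ref{E4}), the tidal acceleration per unit length is $\mathcal K$ radially and $-(m/R^3+p/2+\lambda\gamma^2v^2/2)$ transversely. At the throat $2m/R^3=-p$, so these equal $(3k-1)\rho/2$ and $|1+\omega|\rho\gamma^2v^2/2$. At the cosmic density, a $2$ m body feels less than Earth's gravity for $\gamma v$ up to about $10^{18}$. The corresponding limit in \cite{WM} is $1185$ m/s. The difference reflects the much larger throat.

\section{Discussions and conclusions}
Wang and Meng transferred one reconstructed number to static, anisotropic matter of very high density. Theorem \ref{T1} uses the whole reconstructed pressure history, keeps the pressure isotropic, and matches the reconstructed universe exactly. Within this family, $\omega(z_*)<-1$ is the criterion for traversability at every epoch with $\omega\ne-1$. This establishes, as exact solutions, wormholes that open and close in the reconstructed universe. Theorem \ref{T3} gives permanently traversable wormholes with the isotropic EoS $p=\omega\rho$ for every $\omega<-1$. Theorem \ref{T2} excludes a bounded, attracting, positive-mass version of them.

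These results have the following limits. We have not reanalyzed any data, and the background does not fix the sound speed, which we have had to choose. In the first family, the bridge begins and ends in singularities, as the Schwarzschild bridge does, and the dark energy density need not stay positive where the fluid is strongly compressed. Its tidal field near $\Sigma$ is at least of order $r_0^{-2}$, so a $100$ m throat would pass test signals but not people. We have not computed the largest admissible $r_0$ or treated $\omega_*=-1$. The second family contains no dust and has a solid angle deficit, so its ends are quasi-Friedmann in the terminology of \cite{MHC}. Its fluid has $dp/d\rho<0$. We make no claim about the stability or the formation of either family.

It would be useful to extend Theorem \ref{T1} to a nonzero sound speed, where the shells no longer evolve independently.

\begin{thebibliography}{99}
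\bibitem{Seikel} M. Seikel, C. Clarkson and M. Smith, JCAP 06 (2012) 036.
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\bibitem{HV} D. Hochberg and M. Visser, arXiv:gr-qc/9802046.
\bibitem{SL} S. V. Sushkov, Phys. Rev. D {\bf 71}, 043520 (2005); F. S. N. Lobo, Phys. Rev. D {\bf 71}, 084011 (2005).
\bibitem{LPR} F. S. N. Lobo, F. Parsaei and N. Riazi, arXiv:1212.5806.
\bibitem{WM} D. Wang and X.-H. Meng, arXiv:1612.05725.
\bibitem{BBS} K. A. Bronnikov, K. A. Baleevskikh and M. V. Skvortsova, arXiv:1708.02324.
\bibitem{Cataldo} M. Cataldo {\it et al.}, arXiv:0810.2715; M. Cataldo and P. Meza, arXiv:1302.3748.
\bibitem{SZ} S. V. Sushkov and Y.-Z. Zhang, arXiv:0712.1727.
\bibitem{Alencar} G. Alencar, T. M. Crispim, R. D\'arlla and R. R. Landim, arXiv:2610.14357.
\bibitem{Koga} Y. Koga, R. Maeda, D. Saito and D. Yoshida, arXiv:2602.13609.
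\bibitem{MHC} H. Maeda, T. Harada and B. J. Carr, arXiv:0707.0530; arXiv:0901.1153.
\bibitem{BKS} K. A. Bronnikov, P. E. Kashargin and S. V. Sushkov, arXiv:2309.03166.
\bibitem{CHM} B. J. Carr, T. Harada and H. Maeda, arXiv:1003.3324.
\bibitem{ES} A. Einstein and E. G. Straus, Rev. Mod. Phys. {\bf 17}, 120 (1945).
\bibitem{Hellaby} C. Hellaby, Class. Quantum Grav. {\bf 4}, 635 (1987); C. Hellaby and A. Krasi\'nski, arXiv:gr-qc/0206052.
\bibitem{GJW} P. Gao, D. L. Jafferis and A. C. Wall, JHEP 12 (2017) 151; Z. Fu, B. Grado-White and D. Marolf, Class. Quantum Grav. {\bf 36}, 245018 (2019).
\bibitem{LSV} E. A. Lim, I. Sawicki and A. Vikman, JCAP 05 (2010) 012.
\bibitem{Crem} P. Creminelli, G. D'Amico, J. Nore\~na, L. Senatore and F. Vernizzi, JCAP 03 (2010) 027.
\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{VKD} M. Visser, S. Kar and N. Dadhich, Phys. Rev. Lett. {\bf 90}, 201102 (2003).
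\end{thebibliography}
\end{document}
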